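# Kayaking, tumbling and a Poincaré–Bendixson theorem for the kinetic Doi equation in weak shear

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional Doi equation for rigid rods with Maier–Saupe interaction in simple shear, without closure approximation. For weak shear, and concentrations outside a discrete set, every solution converges exponentially to a steady or time-periodic solution. We derive an explicit law that selects between log-rolling, tumbling and kayaking. On an interval of concentrations there is an asymptotically stable kayaking orbit for every rod shape, including infinitely thin rods. Outside the discrete set, this orbit attracts an open dense set of initial densities. This settles, in weak shear, a problem raised by He, Le Bris and Lelièvre.

## 1. Introduction

The Doi–Hess equation [1, 2] for the orientation density $f(t,m)$, $m\in\mathbb S^2$, is

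$$\partial_t f=\Delta f-\operatorname{div}\big(f\,\nabla(b\,m\cdot M[f]m)\big)-\operatorname{div}(f\,P_m\kappa m).\tag{1}$$

Here $M[f]=\int mm^Tf\,dm$, $P_m=I-mm^T$, and

$$\kappa=\varepsilon(\Omega+aD),\qquad \Omega=\tfrac12(e_1e_2^T-e_2e_1^T),\qquad D=\tfrac12(e_1e_2^T+e_2e_1^T).$$

The parameters are the concentration $b>0$, the shear rate $\varepsilon>0$ and the shape factor $a\in(0,1]$. Doi's thin rods have $a=1$. The phase space $\mathcal P$ is the set of probability densities in $H^2(\mathbb S^2)$.

The *director* $\pm n$ of a nematic state is the principal eigenvector of $M[f]$. A steady state with $n=e_3$ is *log-rolling*. A periodic solution is *tumbling* if $n$ rotates in the shear plane $n_3=0$. It is *kayaking* if $n$ winds around $e_3$ without meeting that plane. *Attracting* means exponentially orbitally stable.

### Previous results

Periodic solutions of (1) have long been observed numerically [3, 4]. He, Le Bris and Lelièvre [5] raised the problem of proving convergence to them; their parameters are $N=b/2$ and $\mathrm{Pe}=\varepsilon$. They wrote that this would need "a Poincaré Bendixson type theorem for an infinite dimensional system", and they proved convergence for a planar closure approximation instead. The best related results known to me are these.

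- **Planar rods.** After doubling the angle, the planar kinetic equation is an active rotator model. Giacomin, Pakdaman, Pellegrin and Poquet [6] construct stable periodic solutions of such models. Vukadinovic [7] constructs inertial manifolds for the planar Doi–Hess equation. Kayaking cannot occur in the plane.
- **Three-dimensional rods, first order.** Kuzuu and Doi [8] formally derived the director equation to first order in $\varepsilon$; see also the weak-shear analysis [9]. Wang, Zhang and Zhang [10] justified it for times $O(1/\varepsilon)$. In the tumbling regime this equation has a continuum of neutral periodic orbits, so it does not determine which of them persist or attract.
- **Tensor models.** Chillingworth, Forest, Lauterbach and Wulff [11] proved existence and stability of kayaking for five-dimensional $Q$-tensor ODEs, when the coupling to the strain is small.

To my knowledge, neither a stable periodic solution nor a global theorem of Poincaré–Bendixson type was previously established for (1).

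### New results

**Theorem 1 (convergence).** *For each $a\in(0,1]$ there is a locally finite set $\mathcal E_a\subset(0,\infty)$ such that the following hold for $b\notin\mathcal E_a$ and $0<\varepsilon<\varepsilon_0(a,b)$.*

1. *Equation (1) has finitely many steady states and at most four periodic orbits. All are hyperbolic.*
2. *For every $f(0)\in\mathcal P$ there are a steady or periodic solution $f_*$ and constants $C,c>0$ with $\|f(t)-f_*(t)\|_{H^2}\le Ce^{-ct}$.*
3. *For an open dense set of data in $\mathcal P$, the solution $f_*$ is attracting.*

For $\varepsilon=0$ and $b>b^*\approx6.73$, the stable nematic equilibria form one $SO(3)$-orbit $\mathcal O$. Section 2 defines explicit functions $\Lambda>0$, $\alpha$, $\beta$ of $b$. Put

$$\lambda=a\Lambda,\qquad \beta_T=\beta+\frac{\alpha}{1+\sqrt{1-\lambda^2}}\quad(\text{when }|\lambda|<1).$$

**Theorem 2 (selection law).** *Let $b>b^*$ and $\lambda<1$. The latter holds whenever $b\ge15/2$. For small $\varepsilon$, a fixed neighbourhood of $\mathcal O$ contains exactly one steady state, which is log-rolling, and exactly one tumbling orbit. If $\beta\beta_T\ne0$, the complete list of steady and periodic orbits in that neighbourhood is:*

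| | log-rolling | tumbling | kayaking |
|---|---|---|---|
| $\beta<0,\ \beta_T<0$ | attracting | unstable | none |
| $\beta>0,\ \beta_T>0$ | unstable | attracting | none |
| $\beta<0<\beta_T$ | attracting | attracting | one, unstable |
| $\beta_T<0<\beta$ | unstable | unstable | one, attracting |

*The kayaking period is $4\pi(1+O(\varepsilon))/(\varepsilon\sqrt{1-\lambda^2})$. The tumbling period is asymptotically half of this.*

**Theorem 3 (kayaking and bistability).**

1. *There is an open interval $J\subset(15/2,\infty)$, containing a point $b_0\in(7.735,7.736)$, on which $\beta_T<0<\beta$ for every $a\in(0,1]$. Thus (1) has an attracting kayaking orbit for $b\in J$ and small $\varepsilon$. If also $b\notin\mathcal E_a$, its basin is open and dense in $\mathcal P$.*
2. *For each $a\in(0,1]$ and all sufficiently large $b$, we have $\beta<0<\beta_T$. Thus attracting tumbling and log-rolling coexist for small $\varepsilon$.*

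The results concern weak shear only. Neither $\varepsilon_0$ nor the length of $J$ is estimated.

### Method

The key idea comes from [11]. One perturbs from a group orbit filled with periodic motions, splits the normal directions under the isotropy group, and finds the surviving motions at second order.

Two changes are needed here. We expand in the shear rate instead of the strain coupling, which allows $a=1$. We also use an exact torque identity to obtain the second-order director equation without solving the second-order kinetic equation. The resulting drift across Jeffery orbits resembles the inertial drift of a single spheroid [12].

## 2. Equilibria and coefficients

Let $h_{\eta,n}$ be the probability density proportional to $e^{\eta(m\cdot n)^2}$. Write $h=h_{\eta,e_3}$, $\langle F\rangle=\int Fh$, $x=m_3$ and $u=1-x^2$. Set

$$S=\tfrac12\langle3x^2-1\rangle,\qquad \nu=\langle x^2u\rangle,\qquad E[F]=\frac{\langle x^2uF(u)\rangle}{\nu},\qquad t_k=E[u^k].$$

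Thus $E$ is expectation for the density proportional to $u(1-u)^{1/2}e^{-\eta u}$ on $[0,1]$. The symbols Var and Cov refer to $E$.

Integrating $\frac d{dx}(xu^ke^{\eta x^2})$ for $k=1,2$, and differentiating $\nu$ in $\eta$, gives

$$S=\eta\nu,\qquad \langle u^2\rangle=\nu(4-2\eta t_1),\qquad \nu'=\nu(\langle u\rangle-t_1).\tag{2}$$

We use the classification of equilibria at $\varepsilon=0$ ([13]; see also [10, §3]). They are the uniform density and the $h_{\eta,n}$ with $b=b(\eta):=1/\nu(\eta)$. This equation has no root for $b<b^*$. For $b>b^*$ it has two roots $\eta_1>\eta_2$, where $\eta_1>0$ and $\eta_2$ has the sign of $15/2-b$. The orbit $\mathcal O$ corresponds to $\eta_1$.

Both roots are simple. Indeed, $bx^2(1-x^2)-1$ changes sign at most twice on $[0,1]$. By Descartes' rule for Laplace transforms, its integral against $e^{\eta x^2}$ has at most two zeros counted with multiplicity. Since $\nu\to0$ as $|\eta|\to\infty$, we get $\nu'(\eta_1)<0<\nu'(\eta_2)$.

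From (2) and $\langle u\rangle=\langle u^2\rangle+\nu=\frac23(1-S)$ we also obtain

$$\eta t_1=\tfrac52-\tfrac13(b-\eta).\tag{3}$$

Until the end of Section 5, $\eta\neq0$ is either of the two roots.

### The linearization

On functions with $\langle\varphi\rangle=0$ define

$$A\varphi=-h^{-1}\operatorname{div}(h\nabla\varphi),\qquad H\varphi=\varphi-b\,m\cdot M[h\varphi]m+\text{const},$$

where the constant makes $\langle H\varphi\rangle=0$. As in [10], the linearization of (1) at $h$, for $\varepsilon=0$ and $f=h(1+\varphi)$, is $-AH$.

The operator $H$ is self-adjoint in $L^2(h)$. It is the identity on the orthogonal complement of the quadratic forms. The mean-zero quadratic functions split into three rotation types:

$$q_0=x^2-\langle x^2\rangle,\qquad x\,(e\cdot m)\ \ (e\perp e_3),\qquad m\cdot B_2m,$$

where $B_2$ is symmetric and traceless on $e_3^\perp$. Averaging over the azimuth and using (2), the respective eigenvalues of $H$ are

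$$\sigma_0=1-bS'=-\eta\nu'/\nu=\eta(t_1-\langle u\rangle),\qquad 1-b\nu=0,\qquad \sigma_2=1-\tfrac b4\langle u^2\rangle=\tfrac12\eta t_1.\tag{4}$$

At $\eta_1$ we have $0<\sigma_0<2\sigma_2$. At $\eta_2$ both are nonzero and one is negative.

The operator $AH$ has compact resolvent and is self-adjoint for the inner product $\langle\varphi A^{-1}\tilde\varphi\rangle$. So its spectrum is real and semisimple. Its kernel is the tangent plane to the group orbit. It has a negative eigenvalue exactly when $\eta=\eta_2$.

### The coefficients

For $e\perp e_3$ put

$$\xi(e)=ee_3^T-e_3e^T,\qquad X_e(m)=\xi(e)m,\qquad \theta_e=-h^{-1}\operatorname{div}(hX_e)=2\eta x\,(e\cdot m).$$

Let $\psi_e$ be the mean-zero solution of $A\psi_e=\theta_e$. This is the auxiliary function of Kuzuu and Doi. By symmetry,

$$\psi_e=x\,(e\cdot m)\,p(u)$$

for a smooth function $p$. For $|e|=1$ we have $S\,E[p]=\langle\theta_e\psi_e\rangle=\langle|\nabla\psi_e|^2\rangle>0$. Define

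$$\Lambda=\frac1{E[p]},\qquad W=E[up]+E\Big[up^2\Big(1-u+\frac3{2\eta}\Big)\Big],\qquad \tau=\frac{\Lambda^2\operatorname{Var}p}{2\eta},$$

$$\Gamma=\Big(\frac2\eta+t_1\Big)E[p]-W,\qquad \Theta=\frac{E[p^2]-E[p]}\eta,$$

$$\ell_0=-\frac{3\Lambda^2(\Gamma+\Theta)}{4\sigma_0},\qquad \ell_2=\frac{\Lambda^2\Gamma}{4\sigma_2},\qquad \alpha=\ell_0-\tfrac12\ell_2-2\Lambda\tau,\qquad \beta=\ell_2+\Lambda\tau.\tag{5}$$

In Theorems 2 and 3 these are evaluated at $\eta_1(b)$.

## 3. Reduction to the projective plane

Near the orbit $\mathcal O_\eta=\{h_{\eta,n}\}$, the matrix $M[f]$ has a simple eigenvalue close to $\langle x^2\rangle$. We call its eigenvector the director, also when $\eta<0$.

**Proposition 4.** *There is $\delta>0$ such that the following hold for small $|\varepsilon|$.*

1. *Equation (1) has an invariant surface $\mathcal M_\varepsilon$ within $O(\varepsilon)$ of $\mathcal O_\eta$, parametrized by the director $n\in\mathbb{RP}^2$. The flow on it is $\dot n=V(n,\varepsilon)$, with $V$ jointly $C^8$. The field $V$ commutes with rotation by $\pi$ about $e_3$.*
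2. *Any solution that stays within $\delta$ of $\mathcal O_\eta$ for all large times converges exponentially to a solution on $\mathcal M_\varepsilon$.*
3. *A hyperbolic steady or periodic orbit of $V$ is hyperbolic for (1). It is attracting for (1) exactly when it is attracting for $V$ and $\eta=\eta_1$.*

*Proof.* **A moving frame.** We use Krupa's decomposition near a group orbit [14]. Write $f(t,m)=g(t,R(t)^Tm)$, where $R\in SO(3)$ and $Re_3=n$. Then

$$M_{13}[g]=M_{23}[g]=0.\tag{6}$$

Let $K=R^T\kappa R=O+B$, with $O$ skew and $B$ symmetric. Transport the frame by $\dot R=R(O+\xi(\omega))$, where $\omega\perp e_3$. Equation (1) becomes

$$\partial_tg-\operatorname{div}(gX_\omega)=\operatorname{div}(g\nabla\mu),\qquad \dot K=[K,O+\xi(\omega)],\tag{7}$$

$$\mu=\log g-b\,m\cdot M[g]m-w,\qquad w=\tfrac12m\cdot Bm.$$

The director satisfies $\dot n=\varepsilon\Omega n+R\omega$. With $P=P_{e_3}$ and $M=M[g]$, condition (6) is preserved exactly when

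$$(M_{33}I-M)\,\omega=P\,M[\operatorname{div}(g\nabla\mu)]\,e_3.$$

On $e_3^\perp$ the matrix on the left is close to $SI$. Hence $\omega$ is a smooth function of $(g,B)$.

Thus (7) is an autonomous semilinear parabolic system for $(g-h,K)$, in which $g-h$ has integral zero and satisfies (6). Its nonlinearity is smooth from $H^2$ to $H^1$. Its linearization at zero is triangular. The $K$-block is zero. The $g$-block $L$ is conjugate to the operator induced by $-AH$ modulo its kernel. So $L$ is hyperbolic, and it is stable exactly when $\eta=\eta_1$.

**Part 1.** We use the centre manifold theorem for semilinear parabolic equations ([15, Ch. 6], [16, Ch. 2]). For each finite $k$, it gives a locally invariant $C^k$ manifold tangent to the centre subspace. This manifold contains every solution that remains small for all $t\in\mathbb R$.

Here the manifold is a graph $g=h+\Phi(K)$. The Frobenius norm of $K$ is conserved by (7). So the part of the graph over a small ball is invariant for all time and consists of small complete solutions. It is therefore equivariant under the rotations that preserve $\pm e_3$.

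Consequently $(h+\Phi(R^T\kappa R))\circ R^T$ depends only on $\pm Re_3$. These densities form $\mathcal M_\varepsilon$, and

$$V(n,\varepsilon)=\varepsilon\Omega n+R\,\omega(h+\Phi(K),B).$$

Parabolic smoothing bounds these densities in every $H^s$, so the parametrization is $C^1$ into $H^2$. The symmetry of $V$ holds because rotation by $\pi$ about $e_3$ commutes with $\kappa$.

**Part 2.** Put $z=g-h-\Phi(K)$. Subtracting the invariance equation for $\Phi$ from (7) gives

$$\dot z=Lz+\mathcal R,\qquad \|\mathcal R\|_{H^1}\le C(\delta+|\varepsilon|)\|z\|_{H^2}.\tag{8}$$

Shift time so that this holds for $t\ge0$. Since $z$ is bounded and $L$ is hyperbolic, variation of constants gives, in the $H^2$ norm,

$$\|z(t)\|\le Ce^{-2ct}\|z(0)\|+C(\delta+|\varepsilon|)\int_0^\infty(1+|t-s|^{-1/2})e^{-2c|t-s|}\|z(s)\|\,ds.$$

For small $\delta$ and $\varepsilon$ it follows that $\|z(t)\|\le C'e^{-ct}\|z(0)\|$, with $c$ independent of $\varepsilon$.

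Hence $\dot n=V(n,\varepsilon)+O(e^{-ct})$. The flow $\phi_t$ of $V$ has Lipschitz constant at most $e^{C|\varepsilon t|}$. If $C|\varepsilon|<c$, then $\phi_{-t}(n(t))$ converges to some $n_*$, and $n(t)-\phi_t(n_*)=O(e^{-ct})$. This proves part 2.

**Part 3.** Linearize along an orbit in $\mathcal M_\varepsilon$. The tangent bundle of $\mathcal M_\varepsilon$ is invariant and carries the linearization of $V$. By (8), the equation on the quotient bundle is $\dot z=(L+O(\varepsilon))z$. Exponential dichotomies persist under small perturbations [15, §7.6]. So this equation has a dichotomy with the same unstable dimension as $L$. The claim follows from the principle of linearized stability [15, §§5.1, 8.2]. ∎

## 4. The director equation to second order

**Proposition 5.** *With a remainder $O(\varepsilon^3)$ in $C^5$,*

$$V=\varepsilon(\Omega n+\lambda P_nDn)+\varepsilon^2P_n\Big(a^2\alpha\,(n\cdot Dn)Dn+a^2\beta D^2n+a\tau[D,\Omega]n\Big)+O(\varepsilon^3).\tag{9}$$

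*Proof.* Since $V$ is $C^8$, it suffices to identify its Taylor coefficients. On the centre manifold write $g=h(1+\varphi)+O(\varepsilon^2)$, with $\varphi$ linear in $K$. We have $\omega=O(\varepsilon)$ and $\dot K=O(\varepsilon^2)$. Therefore $\partial_tg=h\dot\varphi+O(\varepsilon^3)$, with $\dot\varphi=O(\varepsilon^2)$.

Split $B$ into rotation types:

$$B=\tfrac s2(3e_3e_3^T-I)+ve_3^T+e_3v^T+B_2,\qquad s=B_{33},\quad v=PBe_3.$$

Up to a constant, $w=\frac34sq_0+x(v\cdot m)+\frac12m\cdot B_2m$.

**First order.** To first order, (7) reads $\theta_\omega=-A\mu$. Modulo constants and $O(\varepsilon^2)$, this gives

$$\mu=H\varphi-w=-\psi_\omega.$$

Orthogonality to $\ker H$ gives $\omega=\Lambda v+O(\varepsilon^2)$. Condition (6) says that $\varphi\perp\ker H$. By (4),

$$\varphi=q+\chi_v,\qquad q=\frac{3s}{4\sigma_0}q_0+\frac{m\cdot B_2m}{2\sigma_2},\qquad \chi_v=x\,(v\cdot m)(1-\Lambda p).\tag{10}$$

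**The torque identity.** The field $X_e$ is divergence-free, and $\operatorname{tr}(M\xi(e)M)=0$. So the entropy and interaction terms of $\mu$ contribute nothing to $\int gX_e\cdot\nabla\mu$. Using (6), we get the exact identity

$$-\int gX_e\cdot\nabla\mu=\operatorname{tr}(B\xi(e)M)=e\cdot(M_{33}I-M)v.$$

Put $Y_e=X_e-\nabla\psi_e$, so that $\operatorname{div}(hY_e)=0$. Testing (7) against $\psi_e$ gives, still exactly,

$$\int\psi_e\,\partial_tg+\int gX_\omega\cdot\nabla\psi_e=e\cdot(M_{33}I-M)v+\int(g-h)\,Y_e\cdot\nabla\mu.$$

The second-order part of $g$ enters this identity only at order $\varepsilon^3$. Thus

$$\frac S\Lambda\,e\cdot\omega+\big\langle\varphi\,(X_\omega\cdot\nabla\psi_e+X_e\cdot\nabla\psi_\omega-\nabla\psi_e\cdot\nabla\psi_\omega)\big\rangle+\langle\psi_e\dot\varphi\rangle=e\cdot(M_{33}I-M)v+O(\varepsilon^3).\tag{11}$$

By parity under rotation by $\pi$ about $e_3$, only $q$ contributes to the second term, and only $\chi_{\dot v}$ to the third. The third term equals

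$$\tfrac\nu2E[p(1-\Lambda p)]\;e\cdot\dot v=-\frac S\Lambda\,\tau\;e\cdot\dot v.$$

Also $M[h\chi_v]=0$, so only $q$ changes $M$ to first order.

**The terms containing $q$.** At the given instant choose axes in $e_3^\perp$ that diagonalize $B_2$. By reflection symmetry, the bilinear forms containing $q$ are then diagonal. It suffices to compute their $e_1$ entries for $q=q_0$ and for $q=q_2:=m_1^2-m_2^2$. The $e_2$ entries follow by exchanging the axes.

Drop the subscript $e_1$ and set $Q(q)=\langle q(2X\cdot\nabla\psi-|\nabla\psi|^2)\rangle$. Integration by parts gives

$$\langle qX\cdot\nabla\psi\rangle=\langle q\theta\psi\rangle-\langle\psi X\cdot\nabla q\rangle,\qquad \langle q|\nabla\psi|^2\rangle=\langle q\theta\psi\rangle-\tfrac12\langle\psi^2Aq\rangle.$$

Hence

$$Q(q)=\langle q\theta\psi\rangle-2\langle\psi X\cdot\nabla q\rangle+\tfrac12\langle\psi^2Aq\rangle.$$

For $F=F(u)$ we have $\langle x^2m_1^2F\rangle=\frac S{2\eta}E[F]$ and $\langle x^2m_1^2q_2F\rangle=\frac S{4\eta}E[uF]$. Together with (2), these give:

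| | $q=q_0=\langle u\rangle-u$ | $q=q_2$ |
|---|---|---|
| $X\cdot\nabla q$ | $-2xm_1$ | $2xm_1$ |
| $Aq$ | $4-6u-4\eta u(1-u)$ | $(6+4\eta x^2)q_2$ |
| $Q(q)/S$ | $(\langle u\rangle+2/\eta)E[p]+E[p^2]/\eta-W$ | $W/2-2E[p]/\eta$ |
| $\langle q(x^2-m_1^2)\rangle/S$ | $1/\eta+\langle u\rangle-t_1$ | $t_1/2-1/\eta$ |

Equation (11) with $e=e_1$ becomes

$$\omega_1=\Lambda v_1+\Lambda^2\,\frac{E[p]\langle q(x^2-m_1^2)\rangle-Q(q)}S\,v_1+\tau\dot v_1+O(\varepsilon^3).$$

By the table, the fraction equals $-(\Gamma+\Theta)$ for $q_0$ and $\Gamma/2$ for $q_2$. Inserting (10),

$$\omega=\Lambda v+\ell_0sv+\ell_2B_2v+\tau\dot v+O(\varepsilon^3).$$

Finally, $\dot B=[B,O+\xi(\omega)]$ gives

$$\dot v=P[B,O]e_3+\Lambda(B_2-\tfrac32s)v+O(\varepsilon^3).$$

Since $B_2v=PB^2e_3-\frac12sv$, we obtain

$$\omega=\Lambda v+\alpha sv+\beta PB^2e_3+\tau P[B,O]e_3+O(\varepsilon^3).$$

Rotating back by $R$ gives (9). ∎

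## 5. The flow on the projective plane

**Proposition 6.** *Let $\varepsilon>0$ be small.*

1. *If $|\lambda|>1$, then $V$ has three equilibria, all hyperbolic, and every trajectory converges to one of them.*
2. *If $|\lambda|<1$, then $e_3$ is the only equilibrium and the equator $n_3=0$ is a periodic orbit. If also $\beta\beta_T\ne0$, the steady and periodic orbits of $V$ are hyperbolic and are as described in Theorem 2. Every trajectory converges to one of them.*

*Proof.* The first-order field in (9) is the projectivization of the linear field $\Omega+\lambda D$.

If $|\lambda|>1$, this matrix has the distinct real eigenvalues $0$ and $\pm\frac12\sqrt{\lambda^2-1}$. Its projective flow is Morse–Smale, with one source, one saddle and one sink. Morse–Smale fields form an open set and are structurally stable [17]. Applying this to $V/\varepsilon$ proves part 1.

Let $|\lambda|<1$. The symmetry in Proposition 4 makes $e_3$ stationary and the equator invariant. Introduce coordinates

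$$x_1=\frac{n_1}{n_3}=\frac{r\cos\zeta}{\sqrt{1-\lambda}},\qquad x_2=\frac{n_2}{n_3}=-\frac{r\sin\zeta}{\sqrt{1+\lambda}},\qquad r=\tan\vartheta.$$

Up to a projective linear map, $(\vartheta,\zeta)$ are spherical coordinates on a hemisphere. The pole and equator are invariant. So $\dot\zeta$ and $\frac d{dt}\log r=\dot\vartheta/(\sin\vartheta\cos\vartheta)$ extend to $0\le\vartheta\le\pi/2$, and the remainders below are uniform in $C^2$ there.

Put $\varpi=\frac12\sqrt{1-\lambda^2}$. We have

$$n\cdot Dn=\frac{x_1x_2}{1+x_1^2+x_2^2},\qquad D^2=\tfrac14\operatorname{diag}(1,1,0),\qquad [D,\Omega]=\tfrac12\operatorname{diag}(-1,1,0).$$

Substitution in (9) gives $\dot\zeta=\varepsilon\varpi+O(\varepsilon^2)$ and

$$\frac d{dt}\log r=\frac{\varepsilon^2a^2}4\left(\beta+\frac{\alpha\sin^22\zeta}{\gamma(\vartheta)+\lambda\cos2\zeta}\right)-\frac{\varepsilon^2a\tau}2\cos2\zeta+O(\varepsilon^3),$$

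where $\gamma(\vartheta)=1+(1-\lambda^2)\cot^2\vartheta$. Since $\dot\zeta>0$, there is no other equilibrium and the equator is periodic.

Let $\Pi:[0,\pi/2]\to[0,\pi/2]$ be the return map from $\zeta=0$ to $\zeta=2\pi$. During one turn, $\vartheta$ changes by $O(\varepsilon)$ in $C^1$. Therefore

$$d(\vartheta):=\log\frac{\tan\Pi(\vartheta)}{\tan\vartheta}=\frac{\pi a^2\varepsilon}{2\varpi}\big(\beta+\alpha G(\vartheta)+O(\varepsilon)\big)\quad\text{in }C^1[0,\pi/2],$$

where

$$G=\frac1{2\pi}\int_0^{2\pi}\frac{\sin^22\zeta\,d\zeta}{\gamma+\lambda\cos2\zeta}=\frac1{\gamma+\sqrt{\gamma^2-\lambda^2}}.$$

We have $G'>0$ on $(0,\pi/2)$. The function $\beta+\alpha G$ equals $\beta$ at $0$ and $\beta_T$ at $\pi/2$.

If $\beta\beta_T>0$, then $d$ has no zero. If $\beta\beta_T<0$, it has exactly one zero, which is simple and interior. This zero gives a hyperbolic kayaking orbit. The orbit attracts exactly when $\alpha<0$, that is, when $\beta_T<0<\beta$.

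At the endpoints, $\Pi'(0)=e^{d(0)}$ and $\Pi'(\pi/2)=e^{-d(\pi/2)}$. This gives the hyperbolicity and stability of the focus $e_3$ and of the equator.

Since $\Pi$ is increasing, each of its orbits converges to a fixed point. The periods follow from the formula for $\dot\zeta$, because the equator closes in $\mathbb{RP}^2$ after half a turn. ∎

## 6. The signs of the coefficients

Put $Z(\eta)=\int_0^1e^{\eta x^2}dx=\sum_{k\ge0}\eta^k/(k!(2k+1))$. Integration by parts gives $S=\frac3{4\eta}(e^\eta/Z-1)-\frac12$.

For $0<\eta\le5$, the terms of $Z$ with $k>20$ sum to less than $10^{-6}$. Summing the others gives $11.79<Z(4.5)<11.80$ and $17.1721<Z(5)<17.1722$. Since $b=\eta/S$,

$$b(4.5)<7.45,\qquad 7.735<b_0:=b(5)<7.736.\tag{12}$$

In particular, $\eta_1(b)>4.5$ for $b\ge15/2$, and $\eta_1(b_0)=5$.

**Lemma 7.** *If $\eta\ge4.5$, then $0<\Lambda<1$.*

*Proof.* We have $S=\langle\nabla\psi_{e_1}\cdot\nabla(xm_1)\rangle$ and $A(xm_1)=(6+2\eta-4\eta u)xm_1$. Cauchy–Schwarz gives

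$$S^2\le\frac S\Lambda\cdot\frac S{2\eta}(6+2\eta-4\eta t_1),\qquad\text{so}\qquad \Lambda\le1+\frac{3-2\eta t_1}\eta.$$

By (3) and (12), $\eta t_1>3/2$ at $\eta=4.5$. Now $\eta t_1$ is the mean of the density proportional to $ye^{-y}(1-y/\eta)_+^{1/2}$ on $y>0$. This family has increasing likelihood ratios, so its mean increases with $\eta$. ∎

### A series for $p$

Direct differentiation gives $A(xm_1F(u))=xm_1\,\mathcal TF$, where

$$\mathcal Tu^k=-4k(k+1)u^{k-1}+d_ku^k-4\eta(k+1)u^{k+1},\qquad d_k=(2k+2)(2k+3)+2\eta(2k+1).\tag{13}$$

The operator $\mathcal T$ is symmetric for $E$, and $\mathcal Tp=2\eta$.

**Lemma 8.** *For $\eta\ge2$ we have $p=\sum p_ku^k$ with all $p_k>0$. The ratios $r_k=p_k/p_{k-1}$ satisfy*

$$r_k=\frac{4\eta k}{d_k-4(k+1)(k+2)r_{k+1}}\le\min\Big(1,\frac\eta{k+1}\Big),\qquad p_0=\frac{2\eta}{6+2\eta-8r_1}.\tag{14}$$

*Proof.* Suppose $0\le r_{k+1}\le\min(1,\eta/(k+2))$. If $k+1\le\eta$, the denominator of $r_k$ is at least $4\eta k+2\eta-2(k+1)\ge4\eta k$. If $k+1>\eta$, it is at least $(2k+2)(2k+3)-2\eta\ge4k(k+1)$. So the bound in (14) passes from $k+1$ to $k$.

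Start the downward recursion at $r_{N+1}=0$. The resulting values increase with $N$, and they converge to a positive solution of (14). The associated power series is entire. By (13) it solves $\mathcal Tp=2\eta$, so uniqueness of $\psi_e$ identifies it with $p$. ∎

**Lemma 9.** *At $\eta=5$ we have $\beta>0$ and $\alpha+2\beta<0$.*

*Proof.* It suffices to show $\Gamma>0$. Indeed, (5) then gives $\beta>0$. Lemma 7 gives $E[p]>1$, hence $\Theta>0$. Since $0<\sigma_0<2\sigma_2$,

$$\alpha+2\beta=\ell_0+\tfrac32\ell_2=\frac{3\Lambda^2}4\Big(\frac\Gamma{2\sigma_2}-\frac{\Gamma+\Theta}{\sigma_0}\Big)<0.$$

All decimal bounds below are rounded outwards.

*Moments.* By (3) and (12), $0.3176<t_1<0.3177$. Integrating the derivative of $u^{k+2}(1-u)^{3/2}e^{-5u}$ gives $5t_{k+2}=(k+8.5)t_{k+1}-(k+2)t_k$. Hence

$$t_2=1.7t_1-0.4<0.1401,\qquad t_3=2.63t_1-0.76<0.0756,$$

$$t_4=4.163t_1-1.276<0.0466,\qquad t_5=6.9449t_1-2.1748<0.0316.$$

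*Coefficients.* Lemma 8 gives $0\le r_k\le\frac12$ for $k\ge9$. Applying (14) downwards yields:

| $k$ | 8 | 7 | 6 | 5 | 4 | 3 | 2 | 1 |
|---|---|---|---|---|---|---|---|---|
| $d_k$ | 512 | 422 | 340 | 266 | 200 | 142 | 92 | 50 |
| $r_k\ge$ | .312 | .421 | .488 | .543 | .593 | .634 | .649 | .580 |
| $r_k\le$ | .482 | .495 | .524 | .562 | .604 | .641 | .654 | .5831 |

Thus $0.880\le p_0\le0.8823$. The coefficients $p_1,\dots,p_5$ are at most $0.5145$, $0.3365$, $0.2157$, $0.1303$, $0.0733$. Also $\sum_{k\ge5}p_k\le0.0733/(1-0.524)<0.154$.

Write $y_k=E[u^kp]$. Then

$$y_0\le\sum_{k\le4}p_kt_k+0.154\,t_5<1.121.$$

*The quadratic term of $W$.* We have

$$(1.3-u)p=1.3p_0-\sum_{k\ge1}p_{k-1}(1-1.3r_k)u^k.$$

Every term of the sum is nonnegative on $[0,1]$. Keeping the first two gives

$$(1.3-u)p\le1.147-0.212u-0.075u^2.$$

Consequently

$$\Gamma\ge(0.4+t_1)y_0-2.147y_1+0.212y_2+0.075y_3.$$

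*Conclusion.* Symmetry of $\mathcal T$ gives $E[p\,\mathcal Tu^k]=10t_k$. For $k=0,1,2$ this yields

$$y_1=0.8y_0-0.5,\qquad y_2=0.8y_0-0.625-0.25t_1,\qquad 60y_3=54.4y_0-41.5-40t_1.$$

Substituting,

$$\Gamma\ge0.889125-0.103t_1-(1.08-t_1)y_0>0.889125-0.103(0.3177)-0.7624(1.121)>0.001.\qquad∎$$

**Lemma 10.** *As $\eta\to+\infty$, we have $\Lambda\to1$, $\eta^2\alpha\to1$ and $\eta^2\beta\to-\frac12$.*

*Proof.* Laplace's method gives

$$t_1=2\eta^{-1}-\eta^{-2}+O(\eta^{-3}),\quad t_2=6\eta^{-2}+O(\eta^{-3}),\quad t_k=O(\eta^{-k}),\quad \langle u\rangle=\eta^{-1}+O(\eta^{-2}).$$

Hence $\sigma_0,\sigma_2\to1$.

By (14), $r_1=\frac23+O(\eta^{-1})$ and $p_0=1-\frac1{3\eta}+O(\eta^{-2})$. Since all $r_k\le1$,

$$p=1-\frac1{3\eta}+\frac23u+O(\eta^{-2}+u^2)\qquad(0\le u\le\tfrac12).$$

Lemma 8 also gives $p=O(\eta)$ on $[0,1]$, so the region $u>\frac12$ contributes exponentially little. Thus $E[p]=1+\eta^{-1}+O(\eta^{-2})$ and $\operatorname{Var}p=O(\eta^{-2})$. Up to errors $O(\eta^{-3})$,

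$$\operatorname{Cov}(u,p)=\frac4{3\eta^2},\qquad E\Big[up^2\Big(1-u+\frac3{2\eta}\Big)\Big]=E\Big[u\Big(1+\frac5{6\eta}+\frac u3\Big)\Big]=\frac2\eta+\frac8{3\eta^2}.$$

By definition, $\Gamma$ is $2E[p]/\eta$ minus these two quantities. Therefore

$$\Gamma=-2\eta^{-2}+O(\eta^{-3}),\qquad \Theta=\eta^{-2}+O(\eta^{-3}),\qquad \tau=O(\eta^{-3}).$$

So $\eta^2\ell_0\to\frac34$ and $\eta^2\ell_2\to-\frac12$, and (5) gives the result. ∎

## 7. Global dynamics

At $\varepsilon=0$ the equilibria form at most three compact connected sets $\mathcal O_i$.

**Lemma 11.** *Fix $b$ and $\delta>0$. For small $\varepsilon$, every solution in $\mathcal P$ eventually remains within $\delta$ of a single $\mathcal O_i$.*

*Proof.* Since $|M[f]|\le1$, the density solves a linear Fokker–Planck equation whose drift has all spatial derivatives uniformly bounded. Solutions are therefore global. By parabolic smoothing and Harnack's inequality, for $t\ge1$ and $\varepsilon\le1$ they lie in a fixed set

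$$\mathcal K=\{f\in\mathcal P:\ f\ge c,\ \|f\|_{H^4}\le C\}.$$

This set is compact in $H^2$, and on it $\|\partial_tf\|_{H^2}\le C_1$.

Define

$$\mathcal F=\int f\log f-\tfrac b2|M[f]|^2,\qquad \mathcal I=\int f\,|\nabla(\log f-b\,m\cdot M[f]m)|^2.$$

Both are continuous on $\mathcal K$, and $\mathcal I$ vanishes only on $\bigcup\mathcal O_i$. Cauchy–Schwarz gives $\dot{\mathcal F}\le-\frac12\mathcal I+C\varepsilon^2$.

We may assume that the closed $\delta$-neighbourhoods of the $\mathcal O_i$ are disjoint. Let $\iota>0$ be a lower bound for $\mathcal I$ on the part of $\mathcal K$ at distance at least $\delta/2$ from the equilibria. Put $c_1=\iota\delta/(8C_1)$.

Choose $\rho<\delta/2$ so that $|\mathcal F-\mathcal F(\mathcal O_i)|\le c_1/3$ on the closed $\rho$-neighbourhood $U_i$ of $\mathcal O_i$ in $\mathcal K$. Then take $\varepsilon$ so small that $\dot{\mathcal F}\le-\mathcal I/4$ outside $\bigcup U_i$. There $\mathcal I$ has a positive lower bound, so every solution visits $\bigcup U_i$ at arbitrarily late times.

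Consider an excursion outside $\bigcup U_k$ that starts in $U_i$, leaves the $\delta$-neighbourhood of $\mathcal O_i$, and ends in $U_j$. It spends time at least $\delta/(2C_1)$ where $\mathcal I\ge\iota$. So it lowers $\mathcal F$ by at least $c_1$, which forces $\mathcal F(\mathcal O_j)<\mathcal F(\mathcal O_i)$. The next such excursion starts in $U_j$. Hence there are at most two of them, and the lemma follows. ∎

**Proof of Theorem 2.** By Proposition 4(2), every steady or periodic orbit near $\mathcal O$ lies on $\mathcal M_\varepsilon$. Apply Proposition 6(2) and Proposition 4(3) with $\eta=\eta_1$. The assertion for $b\ge15/2$ follows from (12) and Lemma 7. ∎

**Proof of Theorem 1.**

*The exceptional set.* The function $\psi_e$ depends analytically on $\eta\in\mathbb R$. This is because $A$ is an analytic family of invertible operators on functions odd in $e\cdot m$. So $\Lambda$, $\alpha$ and $\beta$ are meromorphic along the real axis. The same holds for

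$$\mathcal D(\eta)=(1-\lambda^2)\,\beta\,\big[(\alpha+\beta)^2-(1-\lambda^2)\beta^2\big].$$

This function vanishes whenever $|\lambda|=1$, $\beta=0$ or $\beta_T=0$. At $\eta=5$, Lemmas 7 and 9 give $0<\lambda<1$ and $\alpha+\beta<-\beta<0$. So $\mathcal D(5)\ne0$, and the zeros of $\mathcal D$ are locally finite. Since $b(\eta)\to\infty$ as $|\eta|\to\infty$, the set

$$\mathcal E_a=\{b^*,15/2\}\cup\{b(\eta):\mathcal D(\eta)=0\}$$

is locally finite. Fix $b\notin\mathcal E_a$.

*Parts 1 and 2.* For $\varepsilon=0$, the linearization at the uniform density has eigenvalues $-6+4b/5$ and $-k(k+1)$ for $k\ge1$, $k\ne2$. So this state continues to a hyperbolic steady state. Every solution that remains in a small fixed neighbourhood converges to it exponentially.

By Lemma 11 and Proposition 4(2), every other solution converges exponentially to a solution on one of at most two surfaces $\mathcal M_\varepsilon$. By Proposition 6, that solution converges to a hyperbolic equilibrium or periodic orbit of $V$. Such convergence is exponential, with asymptotic phase. Each surface carries at most three equilibria and two periodic orbits. They are hyperbolic for (1) by Proposition 4(3).

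*Part 3.* Basins of attracting orbits are open. It remains to show that the data converging to a non-attracting orbit form a meagre set.

Let $\mathcal W$ be the closed set of data whose solutions stay in a small closed neighbourhood of such an orbit. By the stable manifold theorem [15, §§5.2, 8.2], $\mathcal W$ lies in a $C^1$ submanifold of positive codimension. If $\mathcal S_T$ is the time-$T$ map, the data in question lie in $\bigcup_{T\in\mathbb N}\mathcal S_T^{-1}(\mathcal W)$.

The derivative of $\mathcal S_T$ has dense range in the functions of integral zero. Indeed, a functional annihilating the range gives a solution of the adjoint linearized equation that is smooth for $t<T$ and constant at $t=0$. Constants solve the adjoint equation, and its lower-order part is bounded from $H^1$ to $L^2$. Backward uniqueness holds for such equations [18, Ch. III, §6]. So the solution is constant, and the functional is trivial.

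Suppose the closed set $\mathcal S_T^{-1}(\mathcal W)$ had interior in $\mathcal P$. It would then contain a ball of positive densities that is open in $\{\int f=1\}$. On that ball, the range of the derivative of $\mathcal S_T$ would lie in a proper closed subspace, a contradiction. Baire's theorem completes the proof. ∎

**Proof of Theorem 3.** The inequalities $\Lambda<1$, $\beta>0$ and $\alpha+2\beta<0$ hold at $b_0$ and do not involve $a$. By continuity they hold on an open interval $J\subset(15/2,\infty)$ containing $b_0$. On $J$ we have $\alpha<0$, so for every $a\in(0,1]$,

$$\beta_T\le\beta+\tfrac12\alpha<0<\beta.$$

Theorem 2 now gives an attracting kayaking orbit, and shows that log-rolling and tumbling near $\mathcal O$ are unstable.

Suppose also that $b\notin\mathcal E_a$. The near-uniform steady state is unstable because $b>15/2$. The orbits near $\mathcal O_{\eta_2}$ are unstable by Proposition 4(3). So the kayaking orbit is the only attracting orbit, and Theorem 1(3) shows that its basin is open and dense.

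For part 2, Lemma 10 gives, as $b\to\infty$,

$$\eta_1^2\beta\to-\frac12,\qquad \eta_1^2\beta_T\to\frac1{1+\sqrt{1-a^2}}-\frac12>0.$$

Theorem 2 finishes the proof. ∎
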